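\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On a ternary Diophantine problem of\\ Languasco and Zaccagnini}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Languasco and Zaccagnini proved that, for $1<k<33/29$ and under natural
conditions on the coefficients, the form
$\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k$ comes infinitely often within
$(\max_j p_j)^{-(33-29k)/(72k)+\eps}$ of any given real number.
We give a short proof, which needs no major arc approximation and no
zero-density estimate. It yields the slightly larger exponent
$(8-7k)/(17k)$ in the range $1<k<8/7$.
\end{abstract}

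\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Languasco and Zaccagnini
\cite{LZ} on approximating a real number by means of a prime, the square of
a prime and a real power of a prime. We obtain it in the following form.

\begin{Theorem}
\label{main}
Let $1<k<8/7$ and put $c=(8-7k)/(17k)$. Suppose that both signs occur among
the non-zero real numbers $\lambda_1,\lambda_2,\lambda_3$, and that
$\lambda_1/\lambda_2\notin\mathbb{Q}$. Then, for every $\varpi\in\R$ and
every $\eps>0$, infinitely many triples of primes satisfy
\begin{equation}
\label{ineq}
  \bigl|\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k+\varpi\bigr|
  \le \bigl(\max_j p_j\bigr)^{-c+\eps}.
\end{equation}
\end{Theorem}

This contains the main theorem of \cite{LZ}, because $33/29<8/7$ and
\[
  \frac{8-7k}{17k}-\frac{33-29k}{72k}=\frac{15-11k}{1224k}>0.
\]

The proof in \cite{LZ} follows the method of Davenport and Heilbronn
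\cite{DH}, in the form used for primes by Vaughan \cite{V74}. Most of its
length is spent on a wide major arc, where the exponential sums are replaced
by integrals. Following Br\"udern, Cook and Perelli \cite{BCP}, the errors
are controlled by a generalized Selberg integral, whose estimation rests on
Huxley's zero-density theorem and on work of Saffari and Vaughan. We know of
no other proof of the theorem. Later papers on neighbouring forms, such as
Gambini, Languasco and Zaccagnini \cite{GLZ}, Gambini \cite{Ga} and Dimitrov
\cite{Di}, rely on the same estimates.

Here no exponential sum is approximated. Instead we compare the normalized
number of values of the form in a very short window with the number in a very
long one, which is bounded below directly by the Prime Number Theorem. The
difference of the two counts is a Fourier integral whose kernel
\emph{vanishes at the origin}. This zero cancels the peak of the sum over
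$p_1$, so that a minor arc estimate can be used all the way down to the
origin. The Selberg integral and the singular integral thus disappear. Since
our kernel has compact support, there is no trivial arc either, and one
elementary lemma replaces the mean value theorems of Rieger and Tolev used in
\cite{LZ}. We quote three results on primes: the Prime Number Theorem with
error term, and the classical bounds of Vaughan and Ghosh
(Lemmas~\ref{vaughan} and~\ref{ghosh}).

Comparing a short average with a long one is a familiar device in
multiplicative number theory; see, e.g., Matom\"aki and Radziwi\l\l\
\cite{MR}. Vaughan's bound is applied to small arguments, outside a major
arc, in Lemma~7 of \cite{GLZ}. Our use of the irrationality of
$\lambda_1/\lambda_2$ is the traditional one: Lemma~\ref{both}, which we
prove in full, is Lemma~3 of \cite{LZ} with different parameters.

\section{Proof of Theorem \ref{main}}

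We may suppose that $\eps<c$. By the hypothesis on the signs we can fix
$\delta>0$ and $u_1,u_2,u_3\in(\delta,1)$ with
$\lambda_1u_1+\lambda_2u_2+\lambda_3u_3=0$. Since $\lambda_1/\lambda_2$ is
irrational, there are reduced fractions $a/q$ with arbitrarily large $q$ such
that
\begin{equation}
\label{conv}
  |\lambda_1/\lambda_2-a/q|\le q^{-2}.
\end{equation}
Take such a fraction with $q$ large, define $X$ by $q^2=X^{1+c-\eps/2}$, and
set
\[
  L=\log X,\qquad \eta=X^{-c+\eps/2},\qquad H=XL^{-14},\qquad
  Q=X^{(1-c)/4}.
\]
The two windows will have widths $\eta$ and $H$. Implied constants may depend
on the fixed data, but not on $X$, and $X^{o(1)}$ stands for a quantity that
is $O_\nu(X^\nu)$ for each $\nu>0$. With $e(x)=e^{2\pi ix}$, write
\[
  F=\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k+\varpi,
  \qquad
  S_s(\alpha)=\sum_{\delta X<p^s\le X}\log p\ e(p^s\alpha),
\]
and $G(\alpha)=S_1(\lambda_1\alpha)S_2(\lambda_2\alpha)S_k(\lambda_3\alpha)$.

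Fix a smooth even function $\phi\ge0$ with integral $1$ and support in
$[-1/6,1/6]$, and let $K=\phi*\phi$. Then $K$ is smooth, even, and zero
outside $(-1,1)$. Its Fourier transform is
$\widehat K(x)=\bigl(\int\phi(t)\cos(2\pi tx)\,\dx t\bigr)^2$, so that
\begin{equation}
\label{kernel}
  \widehat K\ge0,\qquad
  \widehat K(x)\ge\tfrac14\ \text{ for }|x|\le1,\qquad
  \widehat K(x)\ll_A|x|^{-A}\ \text{ for every }A>0.
\end{equation}
For $h>0$ we measure the density of the values of $F$ in a window of width
$h$ by
\begin{equation}
\label{I-def}
  I(h)
  =\frac1h\sum_{\delta X<p_1,\,p_2^2,\,p_3^k\le X}
     \log p_1\log p_2\log p_3\ \widehat K\Bigl(\frac Fh\Bigr)
  =\int_\R G(\alpha)e(\varpi\alpha)K(h\alpha)\,\dx\alpha .
\end{equation}
We shall prove that
\begin{equation}
\label{goal}
  I(H)\gg X^{1/2+1/k}
  \qquad\text{and}\qquad
  I(\eta)-I(H)\ll X^{1/2+1/k}L^{-1}.
\end{equation}

These estimates imply the theorem. Indeed, they give
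$I(\eta)\gg X^{1/2+1/k}$. If every triple in \eqref{I-def} had
$|F|>\eta X^{\eps/2}$, then \eqref{kernel} with $A=8/\eps$ would give
$I(\eta)\ll\eta^{-1}X^3X^{-4}\le1$. Hence some triple has
$|F|\le\eta X^{\eps/2}=X^{-c+\eps}$. It satisfies \eqref{ineq} because
$\max_jp_j\le X$. As $p_1>\delta X$, we get infinitely many triples by
letting $q\to\infty$.

The first half of \eqref{goal} is proved in \S\ref{sec:long}. For the second
half, put $W(\alpha)=K(\eta\alpha)-K(H\alpha)$. This function vanishes for
$|\alpha|>1/\eta$ and, since $K$ and $K'$ are bounded,
\begin{equation}
\label{W}
  W(\alpha)\ll\min(1,H|\alpha|)\le\min\bigl(1,(H|\alpha|)^{1/2}\bigr).
\end{equation}
By \eqref{I-def} we have
$|I(\eta)-I(H)|\le\int_{\C\cup\m}|GW|\,\dx\alpha$, where
\[
  \C=\{\alpha:0<|\alpha|\le X^{-1/2}\},
  \qquad
  \m=\{\alpha:X^{-1/2}<|\alpha|\le1/\eta\}.
\]
We treat the central arc $\C$ in \S\ref{sec:central} and the intermediate arc
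$\m$ in \S\ref{sec:inter}. Both need the mean value bounds of
Lemma~\ref{mean}, which is proved in \S\ref{sec:mean}.

\subsection{Lower bound for $I(H)$}
\label{sec:long}

We use the Prime Number Theorem in the form
\begin{equation}
\label{pnt}
  \sum_{p\le x}\log p=x+O\bigl(x(\log x)^{-15}\bigr)\qquad(x\ge2);
\end{equation}
see Chapter~18 of Davenport \cite{Da}. Fix a small $\rho>0$ and consider the
pairs $(p_2,p_3)$ with $|p_2^2-u_2X|\le\rho X$ and $|p_3^k-u_3X|\le\rho X$.
By \eqref{pnt}, the sum of $\log p_2\log p_3$ over these pairs is
$\gg X^{1/2+1/k}$.

For each pair, the condition $|F|\le H$ says that $p_1$ lies in an interval
of length $2H/|\lambda_1|$, whose centre is within
$\bigl((|\lambda_2|+|\lambda_3|)\rho X+|\varpi|\bigr)/|\lambda_1|$ of $u_1X$.
If $\rho$ is small enough and $X$ is large, then $(\delta X,X]$ contains this
interval, as well as $p_2^2$ and $p_3^k$. By \eqref{pnt}, the sum of
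$\log p_1$ over the interval is $2H/|\lambda_1|+O(XL^{-15})\gg H$. The first
two properties in \eqref{kernel} now give $I(H)\gg X^{1/2+1/k}$.

\subsection{The central arc}
\label{sec:central}

We need Vaughan's form of Vinogradov's estimate. It is trivial when $r>x$, so
we put no upper bound on $r$.

\begin{Lemma}[Vaughan \cite{V97}, Theorem 3.1]
\label{vaughan}
If $x\ge2$, and $b/r$ is a reduced fraction with $r\ge1$ and
$|\beta-b/r|<r^{-2}$, then
\[
  \sum_{p\le x}\log p\ e(p\beta)
  \ll\bigl(xr^{-1/2}+x^{4/5}+(xr)^{1/2}\bigr)(\log x)^4 .
\]
\end{Lemma}

For $\alpha\in\C$, take $\beta=\lambda_1\alpha$, $b=\operatorname{sgn}\beta$
and $r=\lfloor1/|\beta|\rfloor$. Then $|\beta-b/r|<1/(r(r+1))$ and
$r\asymp1/|\alpha|\ge X^{1/2}$. Lemma~\ref{vaughan}, with $x=X$ and
$x=\delta X$, gives
\[
  S_1(\lambda_1\alpha)\ll\bigl(X^{4/5}+(X/|\alpha|)^{1/2}\bigr)L^4 .
\]
When we multiply by \eqref{W}, the singularity at $\alpha=0$ cancels.
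Uniformly on $\C$,
\[
  S_1(\lambda_1\alpha)W(\alpha)
  \ll\bigl(X^{4/5}+(XH)^{1/2}\bigr)L^4\ll XL^{-3}.
\]
By Lemma~\ref{mean} with $Y=X^{-1/2}$, and since $k<2$,
\[
  \int_\C|S_2(\lambda_2\alpha)|^2\,\dx\alpha\ll L^2,
  \qquad
  \int_\C|S_k(\lambda_3\alpha)|^2\,\dx\alpha\ll X^{2/k-1}L^2 .
\]
Cauchy's inequality therefore yields
\begin{equation}
\label{central}
  \int_\C|GW|\,\dx\alpha
  \ll XL^{-3}\cdot X^{1/k-1/2}L^2=X^{1/2+1/k}L^{-1}.
\end{equation}

\subsection{The intermediate arc}
\label{sec:inter}

On $\m$ the saving comes from $S_1$ or from $S_2$, so we also need the
quadratic analogue of Lemma~\ref{vaughan}.

\begin{Lemma}[Ghosh \cite{Gh}, Theorem 2]
\label{ghosh}
If $\beta$ and $b/r$ are as in Lemma~\ref{vaughan}, $N\ge2$ and $\nu>0$, then
\[
  \sum_{n\le N}\Lambda(n)e(n^2\beta)
  \ll_\nu N^{1+\nu}\bigl(r^{-1}+N^{-1/2}+rN^{-2}\bigr)^{1/4}.
\]
\end{Lemma}

Higher powers of primes contribute $O(N^{1/2})$, so the same bound holds for
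the sum over primes. We apply it with $N=X^{1/2}$ and $N=(\delta X)^{1/2}$.

\begin{Lemma}
\label{both}
Uniformly for $\alpha\in\m$,
\[
  \min\bigl(|S_1(\lambda_1\alpha)|,\,|S_2(\lambda_2\alpha)|^2\bigr)
  \ll X^{1+o(1)}Q^{-1/2}.
\]
\end{Lemma}

\begin{proof}
For $j=1,2$, Dirichlet's theorem provides a reduced fraction $a_j/q_j$ with
$1\le q_j\le X/Q$ and $|q_j\lambda_j\alpha-a_j|<Q/X$. Since $Q\le X^{1/4}$,
the claim follows from Lemma~\ref{vaughan} if $q_1>Q$, and from
Lemma~\ref{ghosh} if $q_2>Q$.

It remains to rule out the case $q_1,q_2\le Q$. Put $m=a_2q_1$ and
$n=a_1q_2$. We have $a_2\ne0$, because $|\alpha|>X^{-1/2}$ while
$Q/X\le X^{-3/4}$. Also $a_2\ll Q/\eta$, so $0<|m|\ll Q^2/\eta$. Moreover
\[
  m\lambda_1-n\lambda_2
  =q_1\lambda_1(a_2-q_2\lambda_2\alpha)-q_2\lambda_2(a_1-q_1\lambda_1\alpha)
  \ll Q^2/X .
\]
Using \eqref{conv} and $q^2=X/\eta$, we find that
\[
  |ma-nq|
  \le q\Bigl|m\frac{\lambda_1}{\lambda_2}-n\Bigr|+\frac{|m|}q
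  \ll\frac{qQ^2}X+\frac{Q^2}{q\eta}
  =\frac{2Q^2}{(X\eta)^{1/2}}=2X^{-\eps/4}.
\]
For large $X$ this shows both that $ma=nq$ and that $|m|<q$. As $(a,q)=1$,
the first relation gives $q\mid m$, which is impossible for $0<|m|<q$.
\end{proof}

For $u,v\ge0$ we have $u^2v\le\min(u,v)(u^2+v^2)$. Take
$u=|S_1(\lambda_1\alpha)|$ and $v=|S_2(\lambda_2\alpha)|^2$. Then
Lemma~\ref{both}, together with Lemma~\ref{mean} for $Y=1/\eta\ge1$, gives
\[
  \int_\m|S_1(\lambda_1\alpha)S_2(\lambda_2\alpha)|^2\,\dx\alpha
  \ll\frac{X^{2+o(1)}}{\eta\,Q^{1/2}},
  \qquad
  \int_\m|S_k(\lambda_3\alpha)|^2\,\dx\alpha\ll\frac{X^{1/k}L^2}{\eta}.
\]
Since $W\ll1$, Cauchy's inequality shows that
\begin{equation}
\label{inter}
  \int_\m|GW|\,\dx\alpha
  \ll\frac{X^{1+1/(2k)+o(1)}}{\eta\,Q^{1/4}}
  =X^{1/2+1/k-\eps/2+o(1)}.
\end{equation}
In the last step we used $c-(1-c)/16=1/(2k)-1/2$, which is equivalent to the
definition of $c$. The bounds \eqref{central} and \eqref{inter} give the
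second half of \eqref{goal}, and Theorem~\ref{main} follows. \qed

\subsection{Remark on the parameters}

Up to factors $X^{o(1)}$, Lemma~\ref{both} requires $Q^4<X\eta$, and
\eqref{inter} requires $\eta\,Q^{1/4}>X^{1/2-1/(2k)}$. These conditions are
compatible when $\eta^{17}>X^{7-8/k}$, which explains the value of $c$. The
small gain over \cite{LZ} comes from the support of $K$: our intermediate arc
ends at $1/\eta$, whereas theirs extends to
$\eta^{-2}X^{(k-1)/(4k)}L^3$. We have not tried to improve $c$ by finer
treatments of this arc, such as those in \cite{GLZ,Ga}.

\section{Mean values of the exponential sums}
\label{sec:mean}

The bounds used above are instances of the classical mean value inequality
for well-spaced frequencies; see Montgomery and Vaughan \cite{MV} for a sharp
form. We include the usual short proof.

\begin{Lemma}
\label{mean}
Fix real numbers $\lambda\ne0$ and $s\ge1$. For every $Y>0$,
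\[
  \int_{-Y}^Y|S_s(\lambda\alpha)|^2\,\dx\alpha
  \ll\bigl(Y+X^{1/s-1}\bigr)X^{1/s}L^2,
  \qquad
  \int_{-Y}^Y|S_2(\lambda\alpha)|^4\,\dx\alpha\ll(Y+1)X^{1+o(1)}.
\]
\end{Lemma}

\begin{proof}
Let $f(\alpha)=\sum_nb_ne(\mu_n\alpha)$ be a finite sum whose real
frequencies satisfy $|\mu_m-\mu_n|\ge\Delta>0$ for $m\ne n$, and put
$Z=Y+1/\Delta$. By \eqref{kernel} and Fourier inversion,
\[
  \frac14\int_{-Y}^Y|f|^2\,\dx\alpha
  \le\int_\R|f|^2\,\widehat K\Bigl(\frac\alpha Z\Bigr)\dx\alpha
  =Z\sum_{m,n}b_m\overline{b_n}\,K\bigl(Z(\mu_m-\mu_n)\bigr)
  =ZK(0)\sum_n|b_n|^2,
\]
because $Z\Delta\ge1$ and $K$ vanishes outside $(-1,1)$.

For $f(\alpha)=S_s(\lambda\alpha)$, the mean value theorem allows
$\Delta\gg X^{1-1/s}$, and $\sum|b_n|^2\le X^{1/s}L^2$. This gives the first
bound. For $f(\alpha)=S_2(\lambda\alpha)^2$, the frequencies are $\lambda n$
with integers $1\le n\le2X$, so we may take $\Delta=|\lambda|$. An integer
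$n\ge1$ has at most $4d(n)$ representations as a sum of two squares, where
$d$ is the divisor function. Hence $0\le b_n\le4d(n)L^2\ll X^{o(1)}$, and the
second bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP}
J.~Br\"udern, R.~J. Cook, and A.~Perelli, \emph{The values of binary linear
forms at prime arguments}, Sieve Methods, Exponential Sums, and their
Applications in Number Theory, Cambridge U.P., 1997, pp.~87--100.

\bibitem{Da}
H.~Davenport, \emph{Multiplicative number theory}, third ed., Springer, 2000.

\bibitem{DH}
H.~Davenport and H.~Heilbronn, \emph{On indefinite quadratic forms in five
variables}, J. London Math. Soc. \textbf{21} (1946), 185--193.

\bibitem{Di}
S.~I. Dimitrov, \emph{A Diophantine inequality involving different powers of
primes of the form $[n^c]$}, arXiv:2601.09405, 2026.

\bibitem{Ga}
A.~Gambini, \emph{Diophantine approximation with one prime, two squares of
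primes and one $k$-th power of a prime}, Open Math. \textbf{19} (2021);
arXiv:1703.02381.

\bibitem{GLZ}
A.~Gambini, A.~Languasco, and A.~Zaccagnini, \emph{A Diophantine
approximation problem with two primes and one $k$-th power of a prime},
J. Number Theory \textbf{188} (2018), 210--228; arXiv:1706.00343.

\bibitem{Gh}
A.~Ghosh, \emph{The distribution of $\alpha p^2$ modulo $1$}, Proc. London
Math. Soc. (3) \textbf{42} (1981), 252--269.

\bibitem{LZ}
A.~Languasco and A.~Zaccagnini, \emph{On a ternary Diophantine problem with
mixed powers of primes}, Acta Arith. \textbf{159} (2013), 345--362;
arXiv:1206.0250 (whose numbering we follow).

\bibitem{MR}
K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions in short
intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London
Math. Soc. (2) \textbf{8} (1974), 73--82.

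\bibitem{V74}
R.~C. Vaughan, \emph{Diophantine approximation by prime numbers. I}, Proc.
London Math. Soc. (3) \textbf{28} (1974), 373--384.

\bibitem{V97}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, second ed., Cambridge
U.P., 1997.

\end{thebibliography}
\end{document}
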